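\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\eu}{\chi_{\rm top}}

\title{Varieties of general type with automorphisms\\ isotopic to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A compact complex manifold is rigidified if none of its non-identity automorphisms is smoothly isotopic to the identity. Curves of genus at least $2$ and Beauville surfaces are rigidified, and Catanese has asked whether this is true of every manifold of general type. We show that the answer is negative in every dimension $n\geq 3$, and that in these dimensions the map from Kuranishi space to Teichm\"uller space need not be locally injective for varieties of general type. The main step is the construction of simply connected minimal surfaces of general type, of every positive geometric genus, with an involution acting trivially on their integral cohomology. These involutions are isotopic to the identity through homeomorphisms, so the topological form of the question already has a negative answer in dimension $2$.
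\end{abstract}

\section{Introduction}

The automorphisms of a curve of genus at least $2$ are distinguished by their action on its homology. In particular, only the identity is isotopic to the identity, and this is why Teichm\"uller space is locally the base of a universal deformation. Something similar holds for Beauville surfaces, the rigid quotients of products of two such curves by free actions of finite groups. Their automorphism groups were studied by Jones~\cite{Jon}, by lifting automorphisms to the product of curves, and they act faithfully by outer automorphisms on the fundamental group. Catanese calls a compact complex manifold {\sl rigidified\/} if it has no non-identity automorphism smoothly isotopic to the identity. In comparing Kuranishi and Teichm\"uller spaces he singled out the existence of such automorphisms as a fundamental problem~\cite[Introduction]{Cat13}, and in the discussion following~\cite[Proposition~161]{Cat15} he asked whether all compact complex manifolds of general type are rigidified.

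The evidence so far has been positive. The study of automorphisms of surfaces of general type acting trivially on rational cohomology goes back to Peters~\cite{Pet}. Cai~\cite{Cai04} showed that they form a group of order at most $4$ if $\chi({\cal O})\geq 189$. Cai, Liu and Zhang~\cite{CLZ} showed that this group is trivial if the irregularity $q$ is at least $3$, and Liu~\cite{Liu} showed that if $q=2$ then no non-identity automorphism is homotopic to the identity. There are surfaces of general type with non-identity automorphisms acting trivially on rational or even integral cohomology (see~\cite{Cai07, CL, CF}). However, we know of no previous example, in any dimension, of a non-identity automorphism of a manifold of general type which is homotopic to the identity. For automorphisms isotopic to the identity on other kinds of manifolds, see~\cite{CatLiu, Mee}.

Here we construct such examples. For odd integers $d, e\geq 3$ consider the affine surface
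\begin{equation}\label{eq:U}
u^2=x^d-y,\qquad v^2=y^e-x
\end{equation}
in $\C^4$, with the involution $\sigma:(x,y,u,v)\mapsto(x,y,-u,-v)$. We show that it has a compactification $\cS(d,e)$ which is a simply connected minimal surface of general type, and that $\sigma$ extends to an automorphism acting trivially on $H^*(\cS(d,e),\Z)$ (Theorem~\ref{thm:surface}). Results of Kreck, Perron and Quinn then imply that $\sigma$ is topologically isotopic, and smoothly pseudo-isotopic, to the identity (Corollary~\ref{cor:top}). Using Cerf's Theorem we deduce that in each dimension $n\geq 3$ there are smooth minimal varieties of general type which are not rigidified, thus answering Catanese's question (Theorem~\ref{thm:main}). In fact every finite elementary abelian $2$-group is the group of all automorphisms smoothly isotopic to the identity on some such variety (Theorem~\ref{thm:groups}). Finally we show that the intended application of rigidification also fails: in each dimension $n\geq 3$ there is a smooth minimal variety of general type for which no neighbourhood of the origin in Kuranishi space maps injectively into Teichm\"uller space (Theorem~\ref{thm:teich}).

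We do not decide whether $\sigma$ is {\sl smoothly\/} isotopic to the identity on the surface itself, and the canonical bundles of our examples are nef and big, but not ample. The examples with $e=3$ and $d\geq 9$ show that a result in~\cite{Cai06} needs to be amended; this is explained in Section~4.2.

\section{Automorphisms and isotopies}

For a smooth complex projective variety $X$ we consider, as in~\cite{CatLiu}, the subgroups
\[\Aut_*X\leq\Aut_{\sharp}X\leq\Aut_{\Z}X\leq\Aut_{\Q}X\]
of $\Aut\,X$. They consist of the automorphisms which are respectively smoothly isotopic to the identity, homotopic to the identity, trivial on $H^*(X,\Z)$, and trivial on $H^*(X,\Q)$. Thus $X$ is rigidified if and only if $\Aut_*X=1$. We call $X$ {\sl minimal\/} if its canonical class $K_X$ is nef. The topological Euler characteristic is denoted by $\eu$, and we write $\chi$ for $\chi({\cal O}_X)$.

It is well known that $\Aut_{\sharp}X=1$ if $X=({\cal C}_1\times{\cal C}_2)/G$ is a Beauville surface. Indeed, by lifting a homotopy one sees that any element of $\Aut_{\sharp}X$ has a lift to the universal cover ${\mathbb H}\times{\mathbb H}$ which commutes with the covering group. This group contains the product of two surface groups uniformising ${\cal C}_1$ and ${\cal C}_2$, and the centraliser of this product in $\Aut({\mathbb H}\times{\mathbb H})$ is trivial.

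Nevertheless, a pair of automorphisms of two curves can come close to being trivial on cohomology. Let ${\cal C}_1$ and ${\cal C}_2$ be the curves $u^2=x^d-1$ and $v^2=y^e-1$. Changing the signs of both $u$ and $v$ acts as $-1$ on each $H^1({\cal C}_i,\Z)$, so it acts trivially on the cohomology of ${\cal C}_1\times{\cal C}_2$ in even degrees. Equations~(\ref{eq:U}) are obtained by replacing the constant term in the equation of each curve with a coordinate on the other. As we will see, this coupling destroys the fundamental group while preserving the trivial action on $H^2$.

To pass from cohomology to isotopy we need two results from topology. A diffeomorphism $\phi$ of a compact manifold $M$ is {\sl pseudo-isotopic to the identity\/} if there is a diffeomorphism of $M\times[0,1]$ which restricts to the identity on $M\times\{0\}$ and to $\phi$ on $M\times\{1\}$. If $M$ has a boundary, we require pseudo-isotopies and isotopies to be the identity near $\partial M\times[0,1]$.

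\begin{prop}\label{prop:four}
Let $\phi$ be an orientation-preserving diffeomorphism of a closed simply connected smooth $4$-manifold $M$, acting trivially on $H_2(M,\Z)$. Then
\begin{description}
\item[\rm(a)] $\phi$ is smoothly pseudo-isotopic to the identity;
\item[\rm(b)] $\phi$ is isotopic to the identity through homeomorphisms. \hfill$\square$
\end{description}
\end{prop}

Part~(a) is due to Kreck~\cite[Theorem~1]{Kre}. Part~(b) is due to Perron~\cite{Per} and Quinn~\cite{Qui}; see~\cite{CH, GGHKP} for corrections to the proofs in~\cite{Qui}. The second result is Cerf's Theorem~\cite{Cer} (see also~\cite{HW, Hat}):

\begin{prop}\label{prop:cerf}
Let $M$ be a compact simply connected smooth manifold of dimension at least $6$, possibly with boundary. Any diffeomorphism of $M$ which is pseudo-isotopic to the identity is smoothly isotopic to the identity. \hfill$\square$
\end{prop}

\section{The surfaces}

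Throughout this section $d$ and $e$ are odd integers, both at least $3$, and
\[f=x^d-y,\qquad g=y^e-x.\]
The curves $f=0$ and $g=0$ in $\C^2$ are both isomorphic to $\C$. They meet transversally in $de$ points, corresponding to the roots of $x^{de}-x$, which are all simple. The surface $\cal U$ defined by~(\ref{eq:U}) is therefore smooth, and it is irreducible since none of $f$, $g$ and $fg$ is a square. It is a Galois covering of $\C^2$ with group $V=\{1,\alpha,\beta,\sigma\}\cong C_2\times C_2$, where $\alpha$ and $\beta$ change the signs of $u$ and of $v$ respectively, and $\sigma=\alpha\beta$. We will compactify $\cal U$ as a smooth bidouble cover, in the sense of~\cite{Cat84}, of a rational surface. The construction is symmetric under interchanging $(x,u,f,d,\alpha)$ with $(y,v,g,e,\beta)$, so we will usually describe only one half of it.

\subsection{A rational surface}

Blow up the point $(\infty,\infty)$ of $\PP^1\times\PP^1$, and denote the exceptional curve by either $P_1$ or $Q_1$. Then blow up, $d$ times in succession, the point where the latest exceptional curve meets the strict transform of the line $y=\infty$. This gives curves $P_2,\ldots,P_{d+1}$, and we let $P_{d+2}$ be the final strict transform of that line. Do the same $e$ times along the line $x=\infty$, starting from $Q_1$, to obtain $Q_2,\ldots,Q_{e+2}$. The resulting smooth projective surface $\cB$ is the union of $\C^2$ and a {\sl boundary\/}, namely the chain of smooth rational curves
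\[P_{d+2},\;P_{d+1},\;\ldots,\;P_2,\;P_1=Q_1,\;Q_2,\;\ldots,\;Q_{e+1},\;Q_{e+2}.\]
The boundary is covered by the following charts, each with coordinates $(s,t)\in\C^2$, together with their symmetric counterparts:
\[
\begin{array}{c|c|c|c|c}
s=0&t=0&x&y&f\\ \hline
P_j\;(1\leq j<d)&P_{j+1}&1/(st)&1/(s^jt^{j+1})&x^d(1-s^{d-j}t^{d-j-1})\\
P_d&P_{d+1}&1/(st)&1/(s^dt^{d+1})&y(t-1)\\
P_{d+1}&P_{d+2}&1/s&1/(s^{d+1}t)&y(st-1)\\
\{x=0\}&P_{d+2}&s&1/t&y(s^dt-1)
\end{array}
\]
In each of these charts $g=y^e(1-x/y^e)$, where $x/y^e$ is a monomial in $s$ and $t$ vanishing on the boundary. It follows that the closure ${\cal C}_f$ of the affine curve $f=0$ meets the boundary just once, transversally, at a point lying only on $P_d$. Similarly the closure ${\cal C}_g$ of $g=0$ meets it once, transversally, at a point lying only on $Q_e$. Thus ${\cal C}_f$, ${\cal C}_g$ and the boundary form a divisor with simple normal crossings.

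\subsection{The covering}

Let $\pi:\cS=\cS(d,e)\to\cB$ be the normalisation of $\cB$ in the function field of $\cal U$. Then $\cS$ is projective, $V$ acts faithfully on it with quotient $\cB$, and $\pi^{-1}(\C^2)={\cal U}$. The inertia group over an irreducible curve in $\cB$ is generated by $1,\alpha,\beta$ or $\sigma$, as the orders of $f$ and $g$ along the curve are congruent to $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ mod~$(2)$. We call this generator the {\sl type\/} of the curve. Thus ${\cal C}_f$ and ${\cal C}_g$ have types $\alpha$ and $\beta$. The next table gives the orders of the poles of $x,y,f$ and $g$ along each $P_j$, followed by its type and its self-intersection number.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc|c|c}
&x&y&f&g&\hbox{type}&P_j^2\\ \hline
P_1&1&1&d&e&\sigma&-3\\
P_j\;(1<j<d,\;j\hbox{ even})&1&j&d&ej&\alpha&-2\\
P_j\;(1<j\leq d,\;j\hbox{ odd})&1&j&d&ej&\sigma&-2\\
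P_{d+1}&1&d+1&d+1&e(d+1)&1&-1\\
P_{d+2}&0&1&1&e&\sigma&-(d+1)
\end{array}
\end{equation}

\begin{lemma}\label{lem:tree}
The surface $\cS$ is smooth, and $D=\cS\setminus{\cal U}$ is a tree of $d+e+7$ smooth rational curves meeting transversally. Over each $P_j$ with $j\leq d$ there is one curve $E_j$, and over each of $P_{d+1}$ and $P_{d+2}$ there are two disjoint curves, $E_{d+1}^{\pm}$ and $E_{d+2}^{\pm}$. They satisfy
\[E_1^2=-3,\qquad E_j^2=-2\;\;(1<j\leq d),\qquad (E_{d+1}^{\pm})^2=-2,\qquad (E_{d+2}^{\pm})^2=-\frac{d+1}{2},\]
and $\pi$ maps each $E_{d+2}^{\pm}$ isomorphically onto $P_{d+2}$. The symmetric statements hold for the curves $F_1=E_1,F_2,\ldots,F_e,F_{e+1}^{\pm},F_{e+2}^{\pm}$ lying over the curves $Q_j$.
\end{lemma}

\noindent{\sl Proof.} The branch curves are those of type $\neq 1$. By~(\ref{eq:table}) and Section~3.1, any two of them which meet have different types. Over such an intersection $\pi$ is therefore given, in suitable analytic coordinates, by $(s,t)\mapsto(s^2,t^2)$. Near a smooth point of the branch locus it consists of two copies of $(s,t)\mapsto(s^2,t)$, and elsewhere it is unramified. Hence $\cS$ is smooth, the reduced preimage of each boundary curve is smooth, and $D$ has normal crossings.

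If $j\leq d$ then $P_j$ is a branch curve meeting exactly two others. These are $Q_2$ and $P_2$ if $j=1$, they are $P_{j-1}$ and $P_{j+1}$ if $1<j<d$, and they are $P_{d-1}$ and ${\cal C}_f$ if $j=d$. Its reduced preimage $E_j$ is thus a double covering of $\PP^1$ branched over two points, so it is irreducible and rational. Since $\pi^*P_j=2E_j$ and $\pi$ has degree $4$, we have $E_j^2=P_j^2$.

The curve $P_{d+1}$ is not a branch curve, and it meets the branch locus at two points, on curves of type $\sigma$. Its preimage therefore consists of two rational curves $E_{d+1}^{\pm}$, transposed by $\alpha$, each a double covering of $P_{d+1}$ branched over these two points. From $\pi^*P_{d+1}=E_{d+1}^++E_{d+1}^-$ we obtain $(E_{d+1}^{\pm})^2=2P_{d+1}^2$.

The curve $P_{d+2}$ is a branch curve meeting no other. Its reduced preimage is an unbranched double covering of $\PP^1$, so it consists of two copies $E_{d+2}^{\pm}$ of $P_{d+2}$. From $\pi^*P_{d+2}=2E_{d+2}^++2E_{d+2}^-$ we obtain $(E_{d+2}^{\pm})^2=P_{d+2}^2/2$.

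There is one point over $P_j\cap P_{j+1}$ for each $j<d$. There are two points over $P_d\cap P_{d+1}$, one on each curve $E_{d+1}^{\pm}$, and there are two over $P_{d+1}\cap P_{d+2}$. We can choose the signs so that the latter are $E_{d+1}^+\cap E_{d+2}^+$ and $E_{d+1}^-\cap E_{d+2}^-$. Thus $D$ is the chain $E_d,\ldots,E_1=F_1,\ldots,F_e$ of $d+e-1$ curves, with two arms of length $2$ attached at each end. \hfill$\square$

\begin{lemma}\label{lem:euler}
The fixed point set $\cS^{\sigma}$ consists of $de$ isolated points and $(d+e)/2+4$ disjoint smooth rational curves, and
\[\eu(\cS^{\sigma})=\eu(\cS)=de+d+e+8.\]
\end{lemma}

\noindent{\sl Proof.} The stabiliser in $V$ of a point of $\cS$ is generated by the types of the branch curves through its image. It contains $\sigma$ if and only if this image lies on a curve of type $\sigma$, or on curves of both types $\alpha$ and $\beta$. The second case gives the $de$ points over ${\cal C}_f\cap{\cal C}_g$. The first gives the curves $E_j$ and $F_j$ for odd $j\leq d$ and odd $j\leq e$ respectively, of which there are $(d+e)/2$ since $E_1=F_1$, together with the four curves $E_{d+2}^{\pm}$ and $F_{e+2}^{\pm}$. This determines $\eu(\cS^{\sigma})$.

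The subsets of $\C^2$ on which both, exactly one, and neither of $f$ and $g$ vanish have Euler characteristics $de$, $2(1-de)$ and $de-1$. Over them $\pi$ restricts to unbranched coverings of degrees $1$, $2$ and $4$, so
\[\eu({\cal U})=de+4(1-de)+4(de-1)=de.\]
By Lemma~\ref{lem:tree} we have $\eu(D)=d+e+8$, and the result follows. \hfill$\square$

\subsection{The canonical class}

\begin{lemma}\label{lem:K}
The surface $\cS$ is minimal and of general type, with $K_{\cS}^2=2(d-2)(e-2)-1$.
\end{lemma}

\noindent{\sl Proof.} Consider the rational $2$-form
\[\omega=\frac{{\rm d}x\wedge{\rm d}y}{uv}\]
on $\cS$. On $\cal U$ the numerator and the denominator both vanish simply along the ramification divisor, and nowhere else, so the divisor of $\omega$ is supported on $D$.

Let $P$ be a boundary curve of $\cB$ along which $x,y,f$ and $g$ have poles of orders $a,b,a'$ and $b'$. Let $E$ be a curve over $P$, with ramification index $r$. In the charts of Section~3.1 we have ${\rm d}x\wedge{\rm d}y/(xy)=\pm\,{\rm d}s\wedge{\rm d}t/(st)$. This form has a simple pole along $P$, and so its pull-back has a simple pole along $E$. Since $(uv)^2=fg$, the order of $\omega$ along $E$ is
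\[m(E)=r\Bigl(\frac{a'+b'}{2}-a-b\Bigr)-1.\]
Using~(\ref{eq:table}) we obtain
\begin{equation}\label{eq:mult}
m(E_j)=d-3+(e-2)j,\quad m(E_{d+1}^{\pm})=\frac{(d+1)(e-1)}{2}-2,\quad m(E_{d+2}^{\pm})=e-2,
\end{equation}
where $1\leq j\leq d$. These numbers and their symmetric counterparts are positive, so $K_{\cS}$ is represented by an effective divisor supported on $D$.

For each component $E$ of $D$, the adjunction formula and Lemma~\ref{lem:tree} give $K_{\cS}\cdot E=-2-E^2\geq 0$. Hence $K_{\cS}$ is nef. More precisely, $K_{\cS}\cdot E$ is $1$ for $E=E_1$, it is $(d-3)/2$ for $E=E_{d+2}^{\pm}$, it is $(e-3)/2$ for $E=F_{e+2}^{\pm}$, and otherwise it is $0$. Thus
\[K_{\cS}^2=(d+e-5)+(d-3)(e-2)+(e-3)(d-2)=2(d-2)(e-2)-1.\]
This is positive, so $\cS$ is of general type. \hfill$\square$

\subsection{The fundamental group}

\begin{lemma}\label{lem:pi}
The surface $\cS$ is simply connected.
\end{lemma}

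\noindent{\sl Proof.} The function $x$ defines a morphism $\xi:\cS\to\PP^1$. For general $c\in\C$ the polynomials $c^d-y$ and $y^e-c$ have distinct simple roots, so the fibre $\xi^{-1}(c)$ is a connected covering of the line $x=c$. By Lemma~\ref{lem:tree} the curve $E_{d+2}^+$ is a section of $\xi$.

Let $\cS'$ be the complement in $\cS$ of the singular fibres of $\xi$. It is a fibre bundle with connected fibres and a section. Thus $\pi_1(\cS')$, based at a point of the section, is generated by loops in the section and loops in the fibre through that point. Since $\cS\setminus\cS'$ is a divisor, $\pi_1(\cS')$ maps onto $\pi_1(\cS)$, so these loops also generate $\pi_1(\cS)$.

Let $N$ be an open neighbourhood of $D$ which has $D$ as a deformation retract. As $D$ is a tree of $2$-spheres, $N$ is simply connected. It contains the section $E_{d+2}^+$. It also contains $\xi^{-1}(\infty)$, and hence, since $\xi$ is proper, it contains $\xi^{-1}(c)$ whenever $|c|$ is sufficiently large. If we choose the base point on such a fibre, then all the above loops lie in $N$, so they are null-homotopic. \hfill$\square$

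\subsection{The action on cohomology}

\begin{thm}\label{thm:surface}
For all odd $d,e\geq 3$ the surface $\cS=\cS(d,e)$ is a simply connected minimal surface of general type, with
\[p_g=\frac{(d-1)(e-1)}{4}\qquad{\rm and}\qquad K^2=2(d-2)(e-2)-1,\]
and the involution $\sigma$ acts trivially on $H^*(\cS,\Z)$.
\end{thm}

\noindent{\sl Proof.} By Lemmas~\ref{lem:euler} and~\ref{lem:K}, Noether's formula gives
\begin{equation}\label{eq:chi}
\chi=\frac{K^2+\eu(\cS)}{12}=\frac{de-d-e+5}{4}.
\end{equation}
By Lemma~\ref{lem:pi} we have $q=0$, so $p_g=\chi-1$ is as stated.

Since $\cS$ is simply connected, its integral cohomology is torsion-free and vanishes in odd degrees. The Lefschetz number of a diffeomorphism of finite order is the Euler characteristic of its fixed point set, so Lemma~\ref{lem:euler} gives
\[2+{\rm tr}\bigl(\sigma^*\mid H^2(\cS,\Q)\bigr)=\eu(\cS^{\sigma})=\eu(\cS)=2+\dim H^2(\cS,\Q).\]
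The map $\sigma^*$ is diagonalisable with eigenvalues $\pm 1$, so it is the identity on $H^2(\cS,\Q)$, and hence on $H^2(\cS,\Z)$. As $\sigma$ preserves orientation, it also acts trivially in degrees $0$ and $4$. \hfill$\square$

\medskip

Applying Proposition~\ref{prop:four}, and noting that $p_g$ takes every positive value, we have:

\begin{cor}\label{cor:top}
The involution $\sigma$ of $\cS(d,e)$ is isotopic to the identity through homeomorphisms, and it is smoothly pseudo-isotopic to the identity. In particular, there are minimal surfaces $\cS$ of general type, of every positive geometric genus, with $\Aut_{\sharp}\cS\neq 1$. \hfill$\square$
\end{cor}

\section{Examples}

\subsection{An example with $p_g=K^2=1$}

The surface $\cS(3,3)$ has $p_g=K^2=1$ and $\eu=23$. The tree $D$ consists of the $(-3)$-curve $E_1$ and two configurations of six $(-2)$-curves, each of Dynkin type ${\sf E}_6$. The involution $\sigma$ fixes nine isolated points and seven rational curves. The surface is birational to a bidouble cover of $\PP^2$ branched over two cubics and a line, so it belongs to the family introduced by Kunev~\cite{Kun} and studied in~\cite{Cat79}. What makes it special is that the cubics $y=x^3$ and $x=y^3$ are cuspidal, with the line at infinity as their common cuspidal tangent.

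Catanese~\cite{Cat79} showed that the canonical model of any minimal surface with $p_g=K^2=1$ is a complete intersection of two sextics in $\PP(1,2,2,3,3)$. A general such complete intersection is smooth, with ample canonical bundle. Rational double points in a family can be resolved simultaneously after a finite base change~\cite{Bri}, so we have the following, which will be used in Section~6:

\begin{lemma}\label{lem:deform}
There is a smooth proper family of surfaces $\cS_t$ over a disc, such that $\cS_0=\cS(3,3)$ and $K_{\cS_t}$ is ample for all $t\neq 0$. \hfill$\square$
\end{lemma}

\subsection{Examples with fibrations of genus $2$}

A general fibre of $\xi$ is a covering of $\PP^1$ with group $V$, branched over $e+2$ points, so it has genus $e-1$. Thus $\cS(d,3)$ has a fibration of genus $2$, with $q=0$, $\chi=(d+1)/2$ and $K^2=4\chi-7$. It is asserted in~\cite{Cai06} that a surface of general type with a fibration of genus $2$, with $\chi\geq 5$ and with $\Aut_{\Q}\neq 1$, must have $q=1$. The surfaces $\cS(d,3)$ for odd $d\geq 9$ are exceptions to this assertion.

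In view of this, we record two further checks on Theorem~\ref{thm:surface}, valid for all odd $d,e\geq 3$. Let $R$ be the sum of the curves fixed pointwise by $\sigma$. Lemmas~\ref{lem:tree} and~\ref{lem:euler} give
\[K_{\cS}\cdot R=d+e-5\qquad{\rm and}\qquad R^2=-2d-2e-3.\]
By the holomorphic Lefschetz formula, the alternating sum of the traces of $\sigma$ on the groups $H^i(\cS,{\cal O})$ is $(de-K_{\cS}\cdot R)/4$, and by~(\ref{eq:chi}) this is equal to $\chi$. By the $G$-signature theorem the equivariant signature of $\sigma$ is $R^2$, and this is equal to the signature $K^2-8\chi$ of $\cS$. In each case the value for $\sigma$ agrees with that for the identity, as it should.

\section{Smooth isotopies}

\subsection{Passing to products}

The following lemma turns the pseudo-isotopy in Corollary~\ref{cor:top} into an isotopy. When $N$ is simply connected it is immediate from Proposition~\ref{prop:cerf}, applied to the closed manifold $M\times N$, but to obtain threefolds we must allow $N$ to be a curve of genus at least $2$. The lemma is an instance of the product formula for pseudo-isotopies (see~\cite{Hat}), and we give a direct proof.

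\begin{lemma}\label{lem:product}
Let $M$ be a closed simply connected smooth $4$-manifold, and let $\phi$ be a diffeomorphism of $M$ which is pseudo-isotopic to the identity. If $N$ is any closed smooth manifold of dimension at least $2$, then $\phi\times 1$ is smoothly isotopic to the identity on $M\times N$.
\end{lemma}

\noindent{\sl Proof.} By the uniqueness of collars we may assume that the pseudo-isotopy is a product near each end. Given $\varepsilon>0$, we can rescale it and extend it to a diffeomorphism $\Phi$ of $M\times\R$ which is the identity on $M\times(-\infty,-\varepsilon/2]$ and is $\phi\times 1$ on $M\times[\varepsilon/2,\infty)$.

Let $k$ be a smooth real function on a Riemannian manifold $W$, with $0$ as a regular value, and let $Z=k^{-1}(0)$. Suppose that the normal exponential map, directed towards increasing $k$, identifies $(-\varepsilon,\varepsilon)\times Z$ with the $\varepsilon$-neighbourhood of $Z$. We define a diffeomorphism $\Psi_k$ of $M\times W$ as follows. On $M\times(-\varepsilon,\varepsilon)\times Z$ it is $\Phi\times 1$. Outside this set it is the identity where $k<0$, and it is $\phi\times 1$ where $k>0$. Note that $\Psi_k(p,w)$ depends only on the restriction of $k$ to the ball of radius $\varepsilon$ about $w$. Note also that if $k$ is regarded as a function on the Riemannian product $W\times\R$, then the corresponding diffeomorphism is $\Psi_k\times 1$.

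Choose a Riemannian metric on $N$, and a smooth partition of unity $\rho_1,\ldots,\rho_m$ such that each $\rho_i$ is supported in the interior of a smoothly embedded closed ball $N_i\subset N$. Let $\lambda:\R\to[0,1]$ be smooth, with $\lambda(t)=0$ for $t\leq 1/3$ and $\lambda(t)=1$ for $t\geq 2/3$. Define functions on $N$ and on $N\times\R$ by
\[k_i=\rho_1+\cdots+\rho_i-c\quad(0\leq i\leq m),\qquad l_i(w,t)=k_{i-1}(w)+\lambda(t)\rho_i(w)\quad(1\leq i\leq m).\]
By Sard's Theorem we can choose the constant $c\in(0,1)$ so that $0$ is a regular value of all these functions. Since $N$ is compact, and $l_i$ is independent of $t$ for $t\leq 1/3$ and for $t\geq 2/3$, the above construction applies to all of them with a single sufficiently small $\varepsilon$. We may assume that $2\varepsilon$ is less than $1/3$, and less than the distance from the support of $\rho_i$ to $N\setminus N_i$ for each $i$.

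Now consider the diffeomorphism
\[\Theta_i=(\Psi_{k_{i-1}}\times 1)^{-1}\circ\Psi_{l_i}\]
of $M\times N\times\R$. By the two properties noted above, it is the identity near all points $(p,w,t)$ such that $t\leq 0$ or $w$ is not in the interior of $N_i$, while for $t\geq 1$ it is equal to $(\Psi_{k_{i-1}}^{-1}\circ\Psi_{k_i})\times 1$. Thus $\Psi_{k_{i-1}}^{-1}\circ\Psi_{k_i}$ is supported in the interior of $M\times N_i$, and the restriction of $\Theta_i$ to $M\times N_i\times[0,1]$ shows that it is pseudo-isotopic to the identity there. Since $M\times N_i$ is simply connected and has dimension at least $6$, Proposition~\ref{prop:cerf} provides an isotopy, which extends by the identity to $M\times N$.

It follows that $\Psi_{k_{i-1}}$ and $\Psi_{k_i}$ are smoothly isotopic for each $i$. As $k_0<0$ and $k_m>0$ everywhere, $\Psi_{k_0}$ is the identity and $\Psi_{k_m}=\phi\times 1$. \hfill$\square$

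\begin{thm}\label{thm:main}
For each $n\geq 3$ there are smooth projective minimal varieties of general type and dimension $n$, in infinitely many homotopy types, which are not rigidified. If $n\geq 4$ they can be chosen to be simply connected.
\end{thm}

\noindent{\sl Proof.} Let $T$ be a smooth hypersurface of degree $n+1$ in $\PP^{n-1}$. Then $K_T={\cal O}_T(1)$ is ample, and $T$ is simply connected if $n\geq 4$. The variety $X=\cS(d,e)\times T$ has dimension $n$, and $K_X$ is nef and big by Lemma~\ref{lem:K}. By Corollary~\ref{cor:top} and Lemma~\ref{lem:product}, the involution $\sigma\times 1$ lies in $\Aut_*X$. By Lemma~\ref{lem:euler} the second Betti number of $X$ is unbounded as $d$ and $e$ vary. \hfill$\square$

\subsection{Realising elementary abelian groups}

For suitable products we can determine all four of the groups defined in Section~2.

\begin{thm}\label{thm:groups}
If $n\geq 3$ and $0\leq r\leq n/2$, there is a smooth projective minimal variety $X$ of general type and dimension $n$ such that
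\[\Aut_*X=\Aut_{\sharp}X=\Aut_{\Z}X=\Aut_{\Q}X\cong C_2^r.\]
\end{thm}

\noindent{\sl Proof.} Let $\cS=\cS(d,e)$ with $d,e\geq 5$. Along $E_j$ (for $j\leq d$), $E_{d+1}^{\pm}$ and $E_{d+2}^{\pm}$, the functions $x$ and $y$ have poles of orders at most $2j$, $d+1$ and $2$ respectively. By~(\ref{eq:mult}) and symmetry, the forms $x\omega$ and $y\omega$ are therefore holomorphic on $\cS$.

Let $X=\cS^r\times T$, where $T$ has dimension $n-2r$ and is either a point or a smooth hypersurface with very ample canonical bundle. Since $n\geq 3$, Corollary~\ref{cor:top} and Lemma~\ref{lem:product} show that $\langle\sigma\rangle^r\leq\Aut_*X$.

Conversely, let $\gamma\in\Aut_{\Q}X$. By the Hodge decomposition $\gamma$ fixes every holomorphic form on $X$, so it fixes every ratio of holomorphic $n$-forms. These ratios include the functions $x$ and $y$ on each factor $\cS$, together with generators for the function field of $T$. Hence $\gamma$ lies in the Galois group $V^r$ of the covering $X\to\cB^r\times T$. Now $\gamma$ also fixes the pull-back of $\omega$ from each factor $\cS$, whereas $\alpha$ and $\beta$ send $\omega$ to $-\omega$. Thus $\gamma\in\langle\sigma\rangle^r$. \hfill$\square$

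\section{Kuranishi and Teichm\"uller spaces}

The {\sl Teichm\"uller space\/} ${\cal T}(X)$ of a compact complex manifold $X$ is the space of complex structures on the underlying oriented smooth manifold, modulo the diffeomorphisms smoothly isotopic to the identity. The Kuranishi family of $X$ consists of complex structures $J_b$ on this manifold, parametrised by the {\sl Kuranishi space\/} $({\mathfrak B}(X),0)$, so there is a natural map ${\mathfrak B}(X)\to{\cal T}(X)$. If $X$ is of general type then it has no non-zero holomorphic vector fields, so the Kuranishi family is universal. We refer to~\cite[\S 1]{Cat13} for these facts, and for the use of rigidification in showing that this map is a local homeomorphism, as it is for curves.

\begin{thm}\label{thm:teich}
For each $n\geq 3$ there is a smooth projective minimal variety $X$ of general type and dimension $n$ such that the map ${\mathfrak B}(X)\to{\cal T}(X)$ is not injective on any neighbourhood of $0$.
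\end{thm}

\noindent{\sl Proof.} Let $X=\cS(3,3)\times T$, with $T$ as in the proof of Theorem~\ref{thm:main}, and let $\tau=\sigma\times 1\in\Aut_*X$. By universality, $\tau$ extends to an involution of the Kuranishi family, inducing an automorphism $\overline\tau$ of the germ ${\mathfrak B}(X)$. For $b$ near $0$ this gives a diffeomorphism $\tau_b$ of $X$ which carries $J_b$ to $J_{\overline\tau(b)}$. It depends continuously on $b$, with $\tau_0=\tau$, so it is smoothly isotopic to $\tau$ and hence to the identity. Thus $b$ and $\overline\tau(b)$ have the same image in ${\cal T}(X)$, and it is sufficient to show that $\overline\tau$ moves points arbitrarily close to $0$.

Let ${\cal X}\to\Delta$ be the family of varieties $X_t=\cS_t\times T$ over a small disc given by Lemma~\ref{lem:deform}, and let $h:\Delta\to{\mathfrak B}(X)$ be the map inducing it. Suppose that $\overline\tau$ fixes every point near $0$. Then $\overline\tau\circ h=h$ near $0$, since $\Delta$ is reduced, so after shrinking $\Delta$ we can extend $\tau$ to a holomorphic involution of $\cal X$ preserving each fibre. The fixed point set of this involution is a closed submanifold. It maps submersively to $\Delta$, because at a fixed point one can average any lift of a tangent vector of $\Delta$ to obtain an invariant lift.

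Now $\sigma$ fixes the $(-2)$-curve $E_3$ pointwise, so the divisor $Y_0=E_3\times T$ is a connected component of the fixed point set in $X_0$. It therefore extends to a smooth family of divisors $Y_t\subset X_t$ for small $t$, and
\[K_{X_t}^{n-1}\cdot Y_t=K_X^{n-1}\cdot Y_0=(n-1)\,(K_{\cS_0}\cdot E_3)\,K_T^{n-2}=0.\]
This is impossible for $t\neq 0$, since $K_{X_t}$ is then ample. \hfill$\square$

\medskip

\noindent{\bf Remarks. 1.} Catanese's question remains open, in its smooth form, in dimension $2$. Corollary~\ref{cor:top} shows that for each $\cS(d,e)$ there are two possibilities. Either this surface is not rigidified, or $\sigma$ is a diffeomorphism of order $2$ of a simply connected $4$-manifold which is topologically but not smoothly isotopic to the identity. In particular, no argument using only the action of automorphisms on the homotopy type, or even their topological isotopy classes, can show that all surfaces of general type are rigidified.

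\smallskip

\noindent{\bf 2.} Each $\cS(d,e)$ contains $(-2)$-curves. We do not know whether a smooth variety with ample canonical bundle can have a non-identity automorphism homotopic to the identity.

\end{document}
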